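# A short proof of strong well-posedness for stable SDEs with Kato-class drift, including the critical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a one-dimensional symmetric $\alpha$-stable process, $1<\alpha<2$. Mytnik and Weinberger proved that $dX=\mu(X)\,dt+dL$ is weakly well posed for finite signed measures $\mu$ in the Kato class $K_{\alpha-1}$, and strongly well posed if $\mu\in K_\eta$ for some $\eta<\alpha-1$. We give a short, self-contained proof of their theorem. The proof also gives strong well-posedness at $\eta=\alpha-1$, and $\mu$ need not be finite. The main step is one integration by parts.

## 1. Introduction

### The equation

Fix $\alpha\in(1,2)$. On a filtered probability space satisfying the usual conditions, let $L$ be an $(\mathcal F_t)$-Lévy process with $\mathbb E e^{izL_t}=e^{-t|z|^\alpha}$, and let $\xi$ be a real $\mathcal F_0$-measurable random variable. We study

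$$X_t=\xi+L_t+\int_0^t\mu(X_s)\,ds. \tag{1}$$

A signed Radon measure $\mu$ on $\mathbb R$ belongs to the Kato class $K_\eta$, $0<\eta<1$, if

$$\gamma_\eta(r):=\sup_x\int_{|x-y|<r}|x-y|^{\eta-1}\,|\mu|(dy)\to0\qquad(r\downarrow0).$$

These classes increase with $\eta$. Each of their members satisfies $\sup_x|\mu|([x,x+1])<\infty$.

Let $\varphi$ be a smooth even probability density supported in $[-1,1]$, and let $\varphi_n(x)=2^n\varphi(2^nx)$. For a function or measure $\nu$, write $\nu_n=\varphi_n*\nu$. Then $\mu_n$ and $|\mu|_n$ belong to $C_b^\infty$, and $|\mu_n|\le|\mu|_n$. We write "ucp" for convergence in probability, uniformly on bounded time intervals, and $V_t(A)$ for the total variation of $A$ on $[0,t]$.

We use the notion of solution of [MW], which comes from [BC, KS].

**Definition.** A *solution* of (1) is a process $X=\xi+L+A$, with $A$ continuous and adapted, such that:

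- **(S1)** $\int_0^\cdot\mu_n(X_s)\,ds\to A$ ucp;
- **(S2)** for some subsequence $(n_k)$, $\sup_k\int_0^t|\mu_{n_k}(X_s)|\,ds<\infty$ a.s. for every $t$.

Since $\mu_n$ is bounded and Lipschitz, Picard iteration solves

$$X^n=\xi+L+A^n,\qquad A^n_t=\int_0^t\mu_n(X^n_s)\,ds$$

path by path. Thus $X^n=\Phi^n(\xi,L)$ for a deterministic, Borel, non-anticipating map $\Phi^n$.

**Theorem.** *Let $\mu\in K_{\alpha-1}$.*

1. *The sequence $X^n$ converges ucp to a solution of (1). This solution is strong: it is adapted to the augmented filtration generated by $\xi$ and $L$.*
2. *Every solution is indistinguishable from this limit. Hence pathwise uniqueness and uniqueness in law hold. Moreover, $\mathbb E V_T(A)<\infty$ for all $T$.*
3. *The solution is a strong Markov process.*
4. *Let $X^x$ be the solution with $\xi=x$. There is $\lambda=\lambda(\alpha,\mu)$ such that $\mathbb E|X^x_t-X^y_t|\le3e^{\lambda t}|x-y|$ for all $x,y,t$.*

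### Previous results

For bounded drift functions, pathwise uniqueness goes back to Tanaka, Tsuchiya and Watanabe [TTW]; see also Pilipenko [P]. Athreya, Butkovsky and Mytnik [ABM] proved strong well-posedness for distributional drifts in $B^\beta_{\infty,\infty}$, $\beta>(1-\alpha)/2$. For Kato-class drifts, weak well-posedness is due to Chen and Wang [CW] for functions, and to Kim and Song [KS] for measures in dimension $d\ge2$. The Brownian case was treated earlier by Bass and Chen [BC].

For measures on the line, the best result I know is the main theorem of Mytnik and Weinberger [MW, Theorem 3.1]. For finite $\mu\in K_\eta$ it states:

- If $\eta\le\alpha-1$, there is a unique weak solution, it is strong Markov, and $A$ has finite variation.
- If $\eta<\alpha-1$, the solution is strong and pathwise unique.

Theirs is the only proof I know. Its first part follows [KS]: it constructs the perturbed heat kernel, obtains the drift as an additive functional, and identifies the resolvent of every solution. Its second part uses Besov regularity of a Zvonkin transform, a well-posedness theorem for stable-like martingale problems, an argument with the maximum of two solutions, and a generalized Yamada–Watanabe theorem.

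### What is new

The theorem above contains [MW, Theorem 3.1], and its proof needs none of the machinery just listed. It uses only standard stochastic calculus, an elementary Fourier bound, the contraction principle and Gronwall's lemma. There is no separate weak theory. A single estimate shows that $(X^n)$ is Cauchy and that it converges to any given solution.

To my knowledge, strong existence and pathwise uniqueness at $\eta=\alpha-1$ are also new. This is a strictly larger class: the density $|x|^{1-\alpha}(\log|x|)^{-2}\mathbf 1_{\{0<|x|<1/2\}}$ lies in $K_{\alpha-1}$ but in no $K_\eta$ with $\eta<\alpha-1$. The local-time reformulation and the non-existence example in [MW] are separate results, and are not treated here.

### The idea

Following Zvonkin [Z], we remove the singular drift with a map $x\mapsto x+u(x)$, where $|u'|\le\frac12$. For two solutions $X,Y$, the process $N=X+u(X)-Y-u(Y)$ is then a martingale plus a harmless drift. It has the same sign as $D=X-Y$, and comparable size.

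Applying Itô's formula to a smoothing of $|N|$ would produce jump terms, whose control calls for more regularity of $u$. Instead we approximate $|N|$ by $h(D)N$, where $h$ is a smoothed sign function. Since $D$ is continuous and of finite variation, the product rule for $h(D)N$ has no second-order term. So $C^1$ regularity of $u$ suffices, and this is what the critical Kato condition provides.

The functions $h$ are those of Yamada and Watanabe [YW]. The idea of comparing a martingale with a process of finite variation goes back, for Brownian equations, to Nakao [N].

## 2. The transform

Let $\pi(dr)=c_\alpha|r|^{-1-\alpha}dr$ be the Lévy measure of $L$, let $\mathcal L$ be its generator, and let $p_t$ be the density of $L_t$. The letter $C$ denotes constants depending only on $\alpha$.

Let $\mathcal B$ be the Banach space of bounded $C^1$ functions with bounded, uniformly continuous derivative, with norm $\|f\|=\sup_x(|f(x)|+|f'(x)|)$. For $f\in\mathcal B$ we have $\|f_n\|\le\|f\|$ and $\|f_n-f\|\to0$.

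For $\lambda>0$, define the resolvent

$$G\nu=\int_0^\infty e^{-\lambda t}\,p_t*\nu\,dt .$$

It commutes with mollification. If $f\in C_b^\infty$, then $Gf\in C_b^\infty$ and $\lambda Gf-\mathcal LGf=f$.

**Lemma 1.** *One can choose $\lambda$ so that, for every bounded Borel function $f$,*

$$G(f\mu)\in\mathcal B\qquad\text{and}\qquad\|G(f\mu)\|\le\tfrac13\|f\|_\infty .$$

*Proof.* Since $\alpha>1$, the functions $e^{-|z|^\alpha}$ and $ze^{-|z|^\alpha}$ are integrable together with their first two weak derivatives. Fourier inversion gives $p_1(x)+|p_1'(x)|\le C(1+|x|)^{-2}$. By the scaling $p_t(x)=t^{-1/\alpha}p_1(t^{-1/\alpha}x)$,

$$p_t(x)+|p_t'(x)|\le Ce^{t}\,(t^{1/\alpha}+|x|)^{-2}.$$

Since $\alpha<2$, we have $\int_0^\infty(t^{1/\alpha}+|x|)^{-2}dt=C|x|^{\alpha-2}$. So for $\lambda\ge2$,

$$k_\lambda(x):=\int_0^\infty e^{-\lambda t}\big(p_t(x)+|p_t'(x)|\big)\,dt\le C\min\{|x|^{\alpha-2},\ \lambda^{-1}x^{-2}\}.$$

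Hence, for every $r>0$,

$$\kappa(\lambda):=\sup_x\,(k_\lambda*|\mu|)(x)\le C\gamma_{\alpha-1}(r)+\frac C\lambda\sup_x\int_{|x-y|\ge r}\frac{|\mu|(dy)}{|x-y|^2}.$$

The last supremum is finite because unit intervals have uniformly bounded $|\mu|$-mass. Letting $\lambda\to\infty$ and then $r\to0$ shows that $\kappa(\lambda)\to0$. Fix $\lambda$ with $\kappa(\lambda)\le\frac13$.

Let $\nu=f\mu$ with $|f|\le1$, and put $F=\int_0^\infty e^{-\lambda t}p_t'*\nu\,dt$. Then $|G\nu|+|F|\le\frac13$, and $G\nu(b)-G\nu(a)=\int_a^bF$ by Fubini's theorem. It remains to show that $F$ is uniformly continuous. Since $p_s*p_t'=p_{s+t}'$,

$$|F-e^{-\lambda s}p_s*F|=\Big|\int_0^se^{-\lambda t}p_t'*\nu\,dt\Big|\le e\,\kappa(1/s)\to0\qquad(s\downarrow0).$$

Each $p_s*F$ is uniformly continuous, being the convolution of an integrable function with a bounded one. Hence so is $F$. ∎

This $\lambda$ is fixed from now on. Taking $f=d|\mu|/d\mu$ in Lemma 1 gives

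$$G|\mu|\in\mathcal B,\qquad\|G(|\mu|_n)\|\le\tfrac13. \tag{2}$$

By Lemma 1, the map $u\mapsto G((1+u')\mu)$ is a contraction of $\mathcal B$. Its fixed point $u$ satisfies $\|u\|\le\frac13(1+\|u\|)$. Thus, with $g:=1+u'$,

$$u=G(g\mu),\qquad\|u\|\le\tfrac12 .$$

Mollifying gives $u_n=G((g\mu)_n)$, and therefore

$$\mathcal Lu_n=\lambda u_n-g_n\mu_n+\rho^n,\qquad\text{where }\rho^n:=g_n\mu_n-(g\mu)_n. \tag{3}$$

Since $\rho^n(x)=\int\varphi_n(x-y)\,(g_n(x)-g(y))\,\mu(dy)$ and $g$ is uniformly continuous,

$$|\rho^n|\le\omega_n|\mu|_n,\qquad\text{where }\omega_n:=\sup_{|x-y|\le2^{1-n}}|g(x)-g(y)|\to0. \tag{4}$$

## 3. Two consequences of Itô's formula

Fix $T>0$. Let $Z=\xi+L+A$, where $A$ is any continuous adapted process of finite variation with $A_0=0$. Let $\widetilde\Pi$ be the compensated jump measure of $L$. For $f\in\mathcal B$ put

$$M^f_t=\int_0^t\!\!\int\big(f(Z_{s-}+r)-f(Z_{s-})\big)\,\widetilde\Pi(ds,dr).$$

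The integrand is bounded by $\|f\|(2\wedge|r|)$, which lies in $L^2(\pi)$. So $M^f$ is an $L^2$-martingale, linear in $f$, and Doob's inequality gives

$$\mathbb E\sup_{t\le T}|M_t^f|^2\le CT\|f\|^2. \tag{5}$$

For $f\in C_b^\infty$, Itô's formula reads

$$f(Z_t)=f(\xi)+\int_0^t\mathcal Lf(Z_s)\,ds+\int_0^tf'(Z_s)\,dA_s+M^f_t. \tag{6}$$

Apply (6) to $Gf$ and use $f=\lambda Gf-\mathcal LGf$. With $c_T=2+\lambda T+\sqrt{CT}$, we obtain the Krylov-type estimate

$$\mathbb E\sup_{t\le\tau}\Big|\int_0^tf(Z_s)\,ds\Big|\le\|Gf\|\,\big(c_T+\mathbb EV_\tau(A)\big) \tag{7}$$

for all $f\in C_b^\infty$ and all stopping times $\tau\le T$.

**Lemma 2.** *Let $Z=\xi+L+A$ be either a solution of (1) or one of the processes $X^n$. Then $\mathbb EV_T(A)\le c_T$, and*

$$\mathbb E\sup_{t\le T}\Big|\int_0^tf(Z_s)\,ds\Big|\le2c_T\|Gf\|\qquad(f\in C_b^\infty). \tag{8}$$

*Proof.* Put $I^n_t=\int_0^t\mu_n(Z_s)\,ds$, so that $V_t(I^n)\le\int_0^t|\mu|_n(Z_s)\,ds$. If $Z=X^n$, then $A=I^n$. If $Z$ is a solution, then (S1) and (S2) give a subsequence along which, almost surely,

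$$I^n\to A\ \text{ uniformly on }[0,T],\qquad\sup_nV_T(I^n)<\infty. \tag{9}$$

In that case $V_t(A)\le\liminf V_t(I^n)<\infty$ for all $t\le T$, by lower semicontinuity of the variation.

In both cases $V_t(A)$ is finite, continuous and adapted. Let $\tau=T\wedge\inf\{t:V_t(A)\ge j\}$, so that $V_\tau(A)\le j$. Use (7) with $f=|\mu|_n$, together with (2) and, if $Z$ is a solution, Fatou's lemma. This gives

$$\mathbb EV_\tau(A)\le\tfrac13\big(c_T+\mathbb EV_\tau(A)\big).$$

Hence $\mathbb EV_\tau(A)\le c_T$. Letting $j\to\infty$ proves the first claim, and (8) then follows from (7). ∎

By (2), (4) and (8), every $Z$ as in Lemma 2 satisfies

$$\mathbb E\int_0^T|\rho^n(Z_s)|\,ds\le c_T\,\omega_n. \tag{10}$$

**Lemma 3.** *For every $n$, and for every solution $X=\xi+L+A$, the processes*

$$A^n_t+u_n(X^n_t)-\int_0^t(\lambda u_n+\rho^n)(X^n_s)\,ds\qquad\text{and}\qquad A_t+u(X_t)-\int_0^t\lambda u(X_s)\,ds$$

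*are $L^2$-martingales on $[0,T]$.*

*Proof.* Let $Z$, $A$ and $I^n$ be as in the previous proof. Apply (6) to $u_n$, insert (3), and add $A_t$ to both sides. Since $g_n=1+u_n'$,

$$A_t+u_n(Z_t)-\int_0^t(\lambda u_n+\rho^n)(Z_s)\,ds=u_n(\xi)+M^{u_n}_t+R^n_t, \tag{11}$$

where $R_t^n=\int_0^tg_n(Z_s)\,d(A-I^n)_s$. If $Z=X^n$, then $R^n=0$, which proves the first claim.

Now let $Z=X$, fix $t\le T$, and let $n\to\infty$ along the subsequence in (9). Fix a path for which (9) holds. For any step function $\psi$,

$$|R^n_t|\le\sup_{s\le t}|g_n(X_s)-\psi(s)|\,\big(V_T(A)+V_T(I^n)\big)+\Big|\int_0^t\psi\,d(A-I^n)\Big|.$$

By (9), the last term tends to $0$ and the variations stay bounded. Also $g_n\to g$ uniformly, and the càdlàg path $g(X)$ is a uniform limit of step functions on $[0,t]$. Hence $R^n_t\to0$ a.s.

By (10), the $\rho^n$ term in (11) tends to $0$ in $L^1$. Finally $\|u_n-u\|\to0$, so $M^{u_n}_t\to M_t^u$ in $L^2$ by (5). Thus the second process equals $u(\xi)+M^u_t$ a.s. for each $t$, and hence for all $t$ by right continuity. ∎

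## 4. The key estimate

**Lemma 4.** *Let $D$ be a continuous adapted process with $\mathbb E|D_0|<\infty$ and $\mathbb EV_T(D)\le2c_T$. Let $U$ be càdlàg and adapted, $\beta$ progressively measurable, and $M$ an $L^2$-martingale. Suppose that on $[0,T]$, for some constant $\delta\ge0$,*

$$d(D+U)=(\lambda U+\beta)\,dt+dM,\qquad|U|\le\tfrac12|D|+\delta,\qquad\mathbb E\int_0^T|\beta_s|\,ds\le\delta .$$

*Then, for every stopping time $\tau\le T$,*

$$\mathbb E|D_\tau|\le e^{\lambda T}\big(3\,\mathbb E|D_0|+\theta(\delta)\big).$$

*Here the function $\theta$ depends only on $\lambda$, $T$ and $c_T$, and $\lim_{\delta\downarrow0}\theta(\delta)=\theta(0)=0$.*

*Proof.* Let $\varepsilon>0$. Since $\int_0^\varepsilon dx/x=\infty$, there is a continuous probability density $q$, with compact support in $(0,\varepsilon)$, such that $q(x)\le\varepsilon/x$. Put $h(x)=h_\varepsilon(x)=\operatorname{sgn}(x)\int_0^{|x|}q$. Then $h\in C^1$, $h'$ is bounded, and

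$$|h|\le1,\qquad xh(x)\ge|x|-\varepsilon,\qquad|xh'(x)|\le\varepsilon .$$

Put $N=D+U$. Then $|N|\le\frac32|D|+\delta$, and

$$h(D)N\ge\tfrac12|D|-\varepsilon-\delta,\qquad|Nh'(D)|\le\tfrac32\varepsilon+\delta\|h'\|_\infty. \tag{12}$$

The process $h(D)$ is continuous and of finite variation. So integration by parts has no bracket term:

$$h(D_t)N_t=h(D_0)N_0+\int_0^th(D_s)(\lambda U_s+\beta_s)\,ds+\int_0^th(D_s)\,dM_s+\int_0^tN_sh'(D_s)\,dD_s .$$

Evaluate this at $t\wedge\tau$ and take expectations. The $dM$ integral has mean zero. By (12) and the hypotheses, the bounded function $a(t)=\mathbb E|D_{t\wedge\tau}|$ satisfies

$$\tfrac12a(t)-\varepsilon-\delta\le\big(\tfrac32a(0)+\delta\big)+\Big(\tfrac\lambda2\int_0^ta(s)\,ds+\lambda T\delta+\delta\Big)+2c_T\big(\tfrac32\varepsilon+\delta\|h'\|_\infty\big).$$

Since $\varepsilon$ is arbitrary, $a(t)\le3a(0)+\theta(\delta)+\lambda\int_0^ta(s)\,ds$, where

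$$\theta(\delta):=\inf_{\varepsilon>0}\Big\{(2+6c_T)\,\varepsilon+\big(6+2\lambda T+4c_T\|h_\varepsilon'\|_\infty\big)\,\delta\Big\}.$$

This function has the stated properties, and Gronwall's lemma finishes the proof. ∎

If $D_0=0$, the choice $\tau=T\wedge\inf\{t:|D_t|\ge b\}$ gives

$$\mathbb P\Big(\sup_{t\le T}|D_t|\ge b\Big)\le b^{-1}e^{\lambda T}\theta(\delta)\qquad(b>0). \tag{13}$$

## 5. Proof of the theorem

Put $\delta_n=2^{-n}+c_T\omega_n$, which tends to $0$. Since $|u'|\le\frac12$, we have $|u(x)-u(y)|\le\frac12|x-y|$ and $|u_n-u|\le2^{-n}$.

**Convergence.** Take

$$D=X^n-X^m=A^n-A^m,\qquad U=u_n(X^n)-u_m(X^m),\qquad\beta=\rho^n(X^n)-\rho^m(X^m).$$

By Lemma 2, Lemma 3 and (10), the hypotheses of Lemma 4 hold with $\delta=\delta_n+\delta_m$. Since $T$ is arbitrary, (13) shows that $(A^n)$ is Cauchy for ucp convergence. Its limit $A$ is continuous and adapted to the augmented filtration of $\xi$ and $L$. Put $X=\xi+L+A$.

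**The limit is a solution.** Apply (8) with $Z=X^n$ and $f=\mu_k-\mu_n$:

$$\mathbb E\sup_{t\le T}\Big|\int_0^t\mu_k(X^n_s)\,ds-A^n_t\Big|\le2c_T\,\|(G\mu)_k-(G\mu)_n\|.$$

Let $n\to\infty$. Since $\mu_k$ is Lipschitz and $G\mu\in\mathcal B$, Fatou's lemma gives

$$\mathbb E\sup_{t\le T}\Big|\int_0^t\mu_k(X_s)\,ds-A_t\Big|\le2c_T\,\|(G\mu)_k-G\mu\|.$$

The right side tends to $0$ as $k\to\infty$, which proves (S1).

In the same way, (8) passes from $X^n$ to $X$ for each fixed $f\in C_b^\infty$. Let $w=G|\mu|\in\mathcal B$, and choose $(n_k)$ with $\sum_k\|w_{n_{k+1}}-w_{n_k}\|<\infty$. Then, for every $T$,

$$\mathbb E\sum_k\Big|\int_0^T\big(|\mu|_{n_{k+1}}-|\mu|_{n_k}\big)(X_s)\,ds\Big|<\infty .$$

So $\int_0^T|\mu|_{n_k}(X_s)\,ds$ converges a.s. to a finite limit. Since $|\mu_n|\le|\mu|_n$, this gives (S2) and proves part 1.

**Uniqueness.** Let $Y$ be any solution with data $(\xi,L)$. By Lemma 2, Lemma 3 and (10), Lemma 4 applies to

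$$D=X^n-Y,\qquad U=u_n(X^n)-u(Y),\qquad\beta=\rho^n(X^n),\qquad\delta=\delta_n .$$

By (13),

$$Y=\lim_{n\to\infty}\Phi^n(\xi,L)\quad\text{ucp}. \tag{14}$$

This gives pathwise uniqueness. The maps $\Phi^n$ do not depend on the probability space or the filtration, and $\xi$ is independent of $L$. So (14) also shows that the law of $\xi$ determines the law of $Y$. The bound on the variation is in Lemma 2. This proves part 2.

**Strong Markov property.** Let $\sigma$ be a finite stopping time. The process $\widehat L=L_{\sigma+\cdot}-L_\sigma$ is an $(\mathcal F_{\sigma+t})$-Lévy process with the law of $L$, independent of $\mathcal F_\sigma$. Conditions (S1) and (S2) are preserved by a finite random time shift. So $X_{\sigma+\cdot}$ is a solution with data $(X_\sigma,\widehat L)$, and by (14) it is the ucp limit of $\Phi^n(X_\sigma,\widehat L)$.

Let $H$ be a bounded continuous function on the Skorokhod space, and put $Q^n(x)=\mathbb EH(\Phi^n(x,L))$. By part 1, $Q^n(x)\to Q(x):=\mathbb EH(X^x)$ for every $x$. In particular $Q$ is Borel. By independence,

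$$\mathbb E\big[H(\Phi^n(X_\sigma,\widehat L))\mid\mathcal F_\sigma\big]=Q^n(X_\sigma).$$

Bounded convergence gives $\mathbb E[H(X_{\sigma+\cdot})\mid\mathcal F_\sigma]=Q(X_\sigma)$. For a general stopping time, apply this to $\sigma\wedge j$ on $\{\sigma\le j\}$ to obtain the same identity on $\{\sigma<\infty\}$. This proves part 3.

**Dependence on the starting point.** Apply Lemma 4 with $D=X^x-X^y$, $U=u(X^x)-u(X^y)$, $\beta=0$, $\delta=0$ and $\tau=T$. It gives $\mathbb E|X_T^x-X_T^y|\le3e^{\lambda T}|x-y|$, which is part 4. ∎
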